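\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{examp}[equation]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\fa}{\mathfrak a}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}\ }

\begin{document}

\title{Minima of the Yang-Mills potential and the isoperimetric inequality for matrices}
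\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 3-form on $\R^n$ defines a Yang-Mills-Chern-Simons potential on $n$-tuples of Hermitian $d\times d$ matrices. We find its absolute minima, for any $n$, any 3-form, and all sufficiently large $d$. They are the irreducible fuzzy 2-spheres lying in calibrated 3-planes. Equivalently, we prove a sharp isoperimetric inequality for matrices in arbitrary codimension.

As an application, we settle Ginzburg's conjecture on the Yang-Mills potential of a compact simple Lie algebra. The predicted description of the minima is correct for $\su(2)$ and fails for every other simple Lie algebra. For large $d$, the true minima are the irreducible representations of the long root $\su(2)$'s.
\end{abstract}

\centerline{\sf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{rl}
1.&{\tt Potentials and their minima}\\
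2.&{\tt Critical points and spectral gaps}\\
3.&{\tt The classical limit}\\
4.&{\tt Rigidity}\\
5.&{\tt Simple Lie algebras}
\end{tabular}
\end{center}

\section{Potentials and their minima}

\subsection{Introduction}
A theme of Ginzburg's paper \cite{Gi} is that an algebra defined by a potential $\Psi$ should be studied through the functions $\Tr\Psi$ on spaces of matrices, whose critical points are the representations of the algebra. When the potential is real, one may ask which representations are the absolute minima. Ginzburg proposed an answer for the Yang-Mills potential of a simple Lie algebra \cite[\S2.3]{Gi}. In physics, this is the problem of finding the ground state of $d$ point-like branes in a constant background flux \cite{My}, \cite{ARS}.

We treat the question as an isoperimetric problem. The main result is Theorem \ref{main}, and Ginzburg's conjecture is the subject of Theorem \ref{lie}. Both rest on an elementary fact, Lemma \ref{gap}: at an irreducible critical point, consecutive eigenvalues of each matrix are at most $1$ apart.

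\subsection{Energy and volume}
Write $\bi=\sqrt{-1}$. Let $\|\cdot\|$ be the Hilbert-Schmidt norm and $\|\cdot\|_\infty$ the operator norm. We view an $n$-tuple $X=(X_1,\dots,X_n)$ of Hermitian $d\times d$ matrices as a linear map $u\mapsto X(u)=\sum u_jX_j$ on the Euclidean space $\R^n$. Put $F_{ij}=-\bi[X_i,X_j]$. The tensor $\Tr(X_iF_{jl})$ is real and totally skew-symmetric.

Given a 3-form $\ph$ on $\R^n$ with constant coefficients, we define the \emph{energy}, the \emph{volume} and the \emph{Yang-Mills potential} by
\begin{equation}\label{defs}
E=\sum_{i<j}\|F_{ij}\|^2,\qquad V=\sum_{i<j<l}\ph_{ijl}\Tr(X_iF_{jl}),\qquad \psi=\tfrac12E-2V.
\end{equation}
These do not change if scalars are added to the $X_j$. The \emph{comass} of a form is its maximum on orthonormal frames. Rescaling $X$ allows one to assume that $\ph$ has comass at most $1$. Throughout the paper, we put
$$t_d=(d^3-d)/12 .$$

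\begin{examp}[Basic example]
Let $J_1,J_2,J_3$ be an irreducible triple of Hermitian $d\times d$ matrices such that $[J_1,J_2]=\bi J_3$, and cyclically. Each $J_i$ has the spectrum $\frac{d-1}2,\frac{d-3}2,\dots,-\frac{d-1}2$, so $\|J_i\|^2=t_d$. Let $e_1,e_2,e_3\in\R^n$ be an orthonormal triple with $\ph(e_1,e_2,e_3)=1$. Put $X(e_i)=J_i$, and $X(u)=0$ for $u\perp e_1,e_2,e_3$. We call this tuple, and any tuple obtained from it by adding scalars, a \emph{fuzzy sphere}. It has
$$E=3t_d,\qquad V=t_d,\qquad \psi=-t_d/2 .$$
\end{examp}

\begin{thm}\label{main}
For each $n$ there is an integer $d_0(n)$ with the following property. Let $d\geq d_0(n)$, and let $\ph$ be any 3-form on $\R^n$ of comass at most $1$. Then
\begin{equation}\label{bound}
\psi(X)\ \geq\ -\frac{d^3-d}{24}
\end{equation}
for all $X$. Equality holds if and only if $X$ is a fuzzy sphere.
\end{thm}

If $V>0$, the minimum of $\psi(sX)$ over $s>0$ is $-27V^4/2E^3$. Hence \eqref{bound} is equivalent to the homogeneous inequality
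\begin{equation}\label{iso}
27\,V^4\ \leq\ t_d\,E^3 .
\end{equation}
When matrices are replaced by functions on a closed symplectic surface, $E$ becomes the Schild action, which plays the role of the squared area, cf.\ \cite{AHK}. Likewise, $V$ becomes the integral of $\ph$ over a 3-chain bounded by the surface. Thus \eqref{iso} is a matrix counterpart, for constant forms, of Almgren's optimal isoperimetric inequality for surfaces in $\R^n$ \cite{Al}.

In low codimension no restriction on $d$ is needed.

\begin{thm}\label{low}
If $n\leq5$ and $\ph$ has comass at most $1$, then \eqref{bound} holds for all $d$. If $n=3$ and $\ph$ is the volume form, then, for all $d$, equality holds exactly for fuzzy spheres.
\end{thm}

\begin{rem}
The restriction on $d$ in Theorem \ref{main} cannot be dropped. We will see in \S\ref{lie_sec} that the standard representation of $\su(d)$ also gives equality, with $n=d^2-1$. Our proof gives no explicit value for $d_0(n)$. We do not know whether the inequality \eqref{bound} itself holds for $n\geq6$ and $d<d_0(n)$.\hfill$\lozenge$
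\end{rem}

\subsection{Ginzburg's conjecture}
Let $\fa$ be a compact simple Lie algebra with an invariant inner product. Let $x_1,\dots,x_n$ be an orthonormal basis, with structure constants $c_{ijl}$. The Yang-Mills potential of \cite[\S2.3]{Gi} is the cyclic polynomial
\begin{equation}\label{Psi}
\Psi=-\tfrac14\sum_{i,j}(x_ix_j-x_jx_i)^2+\tfrac23\sum_{i,j,l}c_{ijl}\,x_ix_jx_l .
\end{equation}
(The cubic coefficient is printed as $\frac13$ in \cite{Gi}. The value $\frac23$ is the one that yields the relations displayed there, and makes representations of $\fa$ critical points. The two choices differ by a rescaling.)

Let $\psi_d$ be the trace of $\Psi$ on tuples of skew-Hermitian $d\times d$ matrices. Ginzburg conjectured that $\psi_d$ is bounded below, and that its absolute minima are the irreducible representations of $\fa$, whenever these exist in dimension $d$. Since $\psi_d$ is invariant under adding scalars, the second statement has to be read modulo scalars. We scale the inner product so that long roots have length $1$.

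\begin{thm}\label{lie}
\emph{(i)} For all $\fa$ and $d$, the function $\psi_d$ is bounded below and attains its minimum.

\emph{(ii)} For $\fa=\su(2)$ and all $d$, the minima are the irreducible representations, modulo scalars.

\emph{(iii)} For any other $\fa$, the conjectured description of the minima fails for every $d\geq2$ that is the dimension of an irreducible representation.

\emph{(iv)} For any $\fa$ and all $d\geq d_0(\dim\fa)$, one has $\min\psi_d=-(d^3-d)/24$. Modulo scalars, the minima are the composites of the orthogonal projection of $\fa$ onto a long root $\su(2)$ with an irreducible representation of that subalgebra.
\end{thm}

\subsection{Earlier work}
For three matrices, Myers \cite{My} and Alekseev-Recknagel-Schomerus \cite{ARS} observed that the irreducible representation has the lowest potential among representations of $\su(2)$. Recently Phan \cite{Ph} showed, by a second variation argument, that the nontrivial local minima of a three-matrix potential with a mass term are representations. His variation also applies without the mass term, so the case $n=3$ of Theorem \ref{low} is close to his result, although our proof is different.

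For more matrices, Austing and Wheater \cite{AW} bounded the cubic term by the quartic one plus a constant, in order to prove convergence of matrix integrals. For $\fa=\su(3)$, Kimura \cite{Ki} and Azuma-Bal-Nagao-Nishimura \cite{ABNN} compared the fuzzy sphere with the fuzzy $\C P^2$ and found the sphere to be favoured. Parts (i) and (iii) of Theorem \ref{lie} are thus anticipated in the physics literature. The comparisons are between explicit solutions, however. To our knowledge, the sharp bound over \emph{all} tuples, and the description of the minima, are new for $n>3$.

\section{Critical points and spectral gaps}

From now on, $\ph$ has comass at most $1$.

\subsection{The equations}
Critical points of $\psi$ are the solutions of
\begin{equation}\label{EL}
\sum_i[X_i,[X_i,X_j]]=\sum_{l,m}\ph_{jlm}F_{lm},\qquad j=1,\dots,n .
\end{equation}
By homogeneity, at a critical point one has
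\begin{equation}\label{vir}
E=3V,\qquad \psi=-E/6 .
\end{equation}

\begin{defn}
A tuple $X$ is \emph{centred} if $\Tr(PX_j)=0$ for all $j$ and all orthogonal projections $P$ that commute with $X_1,\dots,X_n$.
\end{defn}

Equivalently, every irreducible summand of $X$ is traceless. Any tuple can be centred by decomposing it into irreducible summands and subtracting scalars from each summand. This affects neither $F_{ij}$, nor $V$, nor \eqref{EL}.

\subsection{The gap lemma}
For a Hermitian matrix $H$, we write $h_1\geq\dots\geq h_d$ for its eigenvalues and call $g_k=h_k-h_{k+1}$ its \emph{gaps}. Given a corresponding eigenbasis, let $P_k$ be the projection onto the first $k$ basis vectors.

\begin{lem}\label{gap}
Let $X$ be a traceless solution of \eqref{EL} with a term $\mu X_j$ added to the left hand side. Assume that either $\mu>0$, or $\mu=0$ and $X$ is centred. Then, for any unit vector $u$, all gaps of $X(u)$ are at most $1$.
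\end{lem}

\begin{proof}
We may assume that $H=X(u)\neq0$. Then $\Tr(P_kH)>0$ for $1\leq k<d$. In an eigenbasis of $H$, let $z_{ab}=\xi_{ab}+\bi\eta_{ab}\in\C^n$ be the vector formed by the $(a,b)$-entries of $X_1,\dots,X_n$. A direct computation gives
\begin{align*}
\sum_i\Tr\big(P_k[X_i,[X_i,H]]\big)&=2\sum_{a\leq k<b}(h_a-h_b)|z_{ab}|^2,\\
\sum_{j,l,m}u_j\ph_{jlm}\Tr(P_kF_{lm})&=4\sum_{a\leq k<b}\ph(u,\eta_{ab},\xi_{ab})\ \leq\ 2\sum_{a\leq k<b}|z_{ab}|^2 .
\end{align*}
Therefore
$$2\sum_{a\leq k<b}(h_a-h_b-1)|z_{ab}|^2+\mu\Tr(P_kH)\leq0 .$$
If $g_k>1$, this forces $\mu=0$ and $z_{ab}=0$ for all $a\leq k<b$. Then $P_k$ commutes with $X$, and $X$ is not centred.
\end{proof}

Let $H$ be any traceless Hermitian matrix with gaps at most $1$. We have $h_1=\frac1d\sum_k(d-k)g_k$. We also have $\|H\|^2=\frac1d\sum_{a<b}(h_a-h_b)^2$ and $t_d=\frac1d\sum_{a<b}(b-a)^2$. Since $\sum_{a\leq k<b}(b-a)=dk(d-k)/2$, it follows that
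\begin{equation}\label{deficit}
\begin{gathered}
\|H\|_\infty\leq\tfrac{d-1}2,\\
\tfrac12\sum_kk(d-k)(1-g_k)\ \leq\ t_d-\|H\|^2\ \leq\ \sum_kk(d-k)(1-g_k).
\end{gathered}
\end{equation}

\begin{prop}\label{exist}
For any $n$, $d$ and $\ph$, the function $\psi$ attains its infimum.
\end{prop}

\begin{proof}
Put $N=\sum\|X_j\|^2$. Since $|V|\leq C\sqrt{NE}$, we have $\psi\geq-C'N$. So, for $\eps>0$, the function $\psi+\eps N^2$ has a minimum $X^\eps$, which is necessarily traceless. Either $X^\eps=0$, or Lemma \ref{gap} applies with $\mu=4\eps N>0$. By \eqref{deficit}, the family $X^\eps$ is bounded. Any limit point as $\eps\to0$ minimizes $\psi$.
\end{proof}

\begin{rem}\label{reduce}
In view of Proposition \ref{exist} and \eqref{vir}, inequality \eqref{bound} follows once we know that $E\leq3t_d$ at all centred critical points. Suppose moreover that, among these, only fuzzy spheres have $E=3t_d$. If $X$ gives equality in \eqref{bound}, then its centring is a fuzzy sphere. Hence $X$ has just one irreducible summand, and is a fuzzy sphere itself.\hfill$\lozenge$
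\end{rem}

\subsection{Low codimension}
The next lemma is the linear algebra behind the familiar energy bound for Hermitian Yang-Mills connections. Let $\mu$ be a positive semidefinite real symmetric form on the space of 2-forms. Write $\mu^{ij,lm}$ for its coefficients, which are skew in each pair of indices, and put
\begin{equation}\label{S}
S^{ijlm}=\mu^{ij,lm}+\mu^{il,mj}+\mu^{im,jl}.
\end{equation}
This tensor is totally skew-symmetric.

\begin{lem}\label{kahler}
For any 2-form $\omega$ of comass at most $1$, the number $\mu(\omega,\omega)$ is at most $\sum_{i<j}\mu^{ij,ij}$ plus a linear combination of the $S^{ijlm}$ with coefficients depending only on $\omega$.
\end{lem}

\begin{proof}
By linearity, we may assume that $\mu^{ij,lm}=\beta_{ij}\beta_{lm}$ for a 2-vector $\beta$. In a suitable orthonormal basis, $\omega=\sum_r\lambda_r\,e_r\wedge e_{r'}$ with $|\lambda_r|\leq1$. Then
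$$\mu(\omega,\omega)-2\sum_{r<s}\lambda_r\lambda_sS^{rr'ss'}
=\sum_r\lambda_r^2\beta_{rr'}^2+2\sum_{r<s}\lambda_r\lambda_s(\beta_{rs}\beta_{r's'}-\beta_{rs'}\beta_{r's}),$$
which is at most $\sum_{i<j}\beta_{ij}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $X$ be a centred critical point. By Lemma \ref{gap} and \eqref{deficit}, $\|X_j\|^2\leq t_d$ for all $j$.

First let $n=3$ and let $\ph$ be the volume form. Using $E=3V$, we find
\begin{equation}\label{three}
E=\sum_{j=1}^3\|X_j\|^2-\|F_{23}-X_1\|^2-\|F_{31}-X_2\|^2-\|F_{12}-X_3\|^2\leq3t_d .
\end{equation}
If equality holds, then $X$ is a representation of $\su(2)$ and all gaps of $X_3$ equal $1$. Such a representation is irreducible. Now apply Remark \ref{reduce}.

For the first statement we may assume that $n=5$. The 2-form Hodge dual to $\ph$ has a kernel. So, in a suitable orthonormal basis, $\ph=e_1\wedge\omega$, where $\omega$ is a 2-form on $e_1^\perp$ of comass at most $1$. Put $F_\omega=\sum_{l<m}\omega_{lm}F_{lm}$, so that $V=\Tr(X_1F_\omega)$. Pairing \eqref{EL} for $j=1$ with $X_1$ gives $\sum_i\|F_{1i}\|^2=2V$. Hence $\sum_{1<l<m}\|F_{lm}\|^2=V$.

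Apply Lemma \ref{kahler}, on $e_1^\perp$, to $\mu^{ij,lm}=\Tr(F_{ij}F_{lm})$. Here $S=0$ by the Jacobi identity, so $\|F_\omega\|^2\leq V$. Thus $V\leq\|X_1\|\sqrt V$, and $E=3V\leq3t_d$.
\end{proof}

\section{The classical limit}\label{limit_sec}

\subsection{Informal outline}
Fix $n$. An \emph{extremal sequence} is a sequence of triples $(d,\ph,X)$ with $d\to\infty$, where $X$ is a centred critical point with $E\geq3t_d$. By Remark \ref{reduce}, Theorem \ref{main} reduces to showing that every extremal sequence contains a fuzzy sphere.

In this section we let $d\to\infty$ and show that $X/d$ concentrates on a 2-sphere. The difficulty is that the commutators $F_{ij}$ could behave like a 2-vector of high rank, on which the comass gives no sharp bound. We rule this out by showing that the limit of the $F_{ij}$ lives on a 2-dimensional set, where Lemma \ref{kahler} applies. In \S\ref{rigid_sec} we show that the matrices transverse to the sphere vanish exactly. As in the regularity theory of minimal surfaces, this is done by rescaling them to get a Jacobi field.

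We pass to subsequences freely. In particular, we assume that $\ph$ converges, and we denote the limit by $\ph$ as well. Constants $C$ are independent of $d$.

\subsection{Limit measures}
Put $\tau=\frac1d\Tr$, $\ip ZW=\tau(Z^*W)$ and $|Z|^2=\ip ZZ$. Further, put
$$x_j=X_j/d,\qquad f_{ij}=F_{ij}/d,\qquad D_iZ=-\bi[X_i,Z].$$
The $D_i$ are skew-adjoint derivations and $D_ix_j=f_{ij}$. Equation \eqref{EL} and the Jacobi identity read
\begin{equation}\label{EL2}
\sum_iD_if_{ij}=-\sum_{l,m}\ph_{jlm}f_{lm},\qquad D_jf_{lm}+D_lf_{mj}+D_mf_{jl}=0 .
\end{equation}

By \eqref{deficit}, we have $\|x(u)\|_\infty\leq\frac12$ for all unit vectors $u$. Also $E=3V\leq C\sqrt{d^3E}$, so $\sum_{i<j}|f_{ij}|^2=E/d^3$ is bounded. It follows that $\|[x_i,x_j]\|_\infty\leq Cd^{-1/2}$.

Thus the $x_j$ commute in the $C^*$-algebra of norm bounded sequences of matrices modulo sequences tending to $0$ in norm. Their joint spectrum in that algebra lies in the ball $B=\{w\in\R^n:|w|\leq\frac12\}$. For a polynomial $p$, let $p(x)$ be its totally symmetrized value on the $x_j$. The map $p\mapsto p(x)$ is asymptotically multiplicative in operator norm, and $\limsup\|p(x)\|_\infty\leq\max_B|p|$. If $p>0$ on $B$, then $p(x)\geq0$ for large $d$.

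Along a subsequence, we may therefore define real measures $\nu$, $c^{ij}$, $\mu^{ij,lm}$ on $B$ by requiring that, for real polynomials $p$,
$$\tau(p(x))\to\!\int\! p\,d\nu,\quad \tau(p(x)f_{ij})\to\!\int\! p\,dc^{ij},\quad
\operatorname{Re}\ip{f_{ij}}{p(x)f_{lm}}\to\!\int\! p\,d\mu^{ij,lm}.$$
By Weierstrass approximation, $p(x)$ may be replaced here by $\theta(q(x))$, where $q$ is a real polynomial and $\theta$ is a continuous function on $\R$.

The matrix of measures $\mu$ is symmetric and positive semidefinite. Put $e=\sum_{i<j}\mu^{ij,ij}$, so that $e(B)=\lim E/d^3\geq\frac14$. By the Cauchy-Schwarz inequality, $c=\gamma\,\nu$ for a function $\gamma:B\to\Lambda^2\R^n$. Moreover, for any 2-form $\omega$,
\begin{equation}\label{CS}
\ip\omega\gamma^2\,\nu\ \leq\ \mu(\omega,\omega).
\end{equation}

\begin{lem}[Chain rule]\label{chain}
For any polynomial $p$, one has
$$\Big|D_i\,p(x)-\sum_s(\pa_sp)(x)f_{is}\Big|\to0 .$$
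\end{lem}

\begin{proof}
It suffices to show that $|[x_s,f_{ij}]|\to0$. The operators $\Lambda_s=[x_s,-]$ are self-adjoint and uniformly bounded, and their commutators tend to $0$ in norm. By \eqref{EL2}, we have $|\sum_s\Lambda_sf_{sj}|\to0$ and $\Lambda_sf_{ij}=\Lambda_if_{sj}-\Lambda_jf_{si}$. Hence
$$\sum_s\Lambda_s^2f_{ij}=\Lambda_i\sum_s\Lambda_sf_{sj}-\Lambda_j\sum_s\Lambda_sf_{si}+o(1)=o(1).$$
Now take the inner product with $f_{ij}$.
\end{proof}

\subsection{The limit is two-dimensional}
Define measures $S^{ijlm}$ by \eqref{S}. The proof of the next lemma shows that they form a closed 4-current of finite mass. The conclusion is then a standard property of normal currents, cf.\ \cite[\S4.1]{Fe}; we include the argument.

\begin{lem}\label{null}
The measures $S^{ijlm}$ vanish on Borel sets of zero 4-dimensional Hausdorff measure.
\end{lem}

\begin{proof}
Pair the Jacobi identity in \eqref{EL2} with $p(x)$, move the derivations onto $p(x)$, and use Lemma \ref{chain}. We obtain
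$$\sum_s\int\pa_sp\;dS^{sjlm}=0$$
for all polynomials $p$, hence for all $C^1$ functions.

Fix distinct indices $i,j,l,m$, and let $\pi:\R^n\to\R^4$ be the corresponding coordinate projection. Take $p=\chi\cdot(\zeta\circ\pi)$, with $\chi$ and $\zeta$ smooth. By the skew-symmetry of $S$, we get
$$\Big|\int\chi\cdot(\pa_i\zeta)\circ\pi\;dS^{ijlm}\Big|\leq C_\chi\sup|\zeta|,$$
and similarly for the other three variables. So the first derivatives of the measure $\pi_*(\chi S^{ijlm})$ are finite measures. Such a measure is given by a function of bounded variation; in particular it is absolutely continuous. As $\chi$ is arbitrary, $S^{ijlm}$ restricts to zero on the preimage of any Lebesgue null Borel set.
\end{proof}

We also need an isoperimetric estimate for matrices of small rank.

\begin{lem}\label{rank}
Let $A\geq0$ be a matrix, and let $P$ be the projection onto its image. Then
$$\tau(Af_{ij})^2\leq\tfrac12\big(|D_iA|^2+|D_jA|^2\big)\,\tau(P)^{3/2}\,|Pf_{ij}| .$$
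\end{lem}

\begin{proof}
Let $\kappa$ be the rank of $A$. Let $h_a$, $g_k$, $P_k$ refer to $A$, and put $a_k=\Tr(P_kF_{ij})$. Since $F_{ij}$ is traceless, $\Tr(AF_{ij})=\sum g_ka_k$, the sum being over $k\leq\min(\kappa,d-1)$. We have
$$|a_k|\leq\sum_{a\leq k<b}\big(|(X_i)_{ab}|^2+|(X_j)_{ab}|^2\big),\qquad \sum_{a\leq k<b}g_k^2\leq(h_a-h_b)^2,$$
where the first sum is over $a,b$ and the second is over $k$. Hence
$$\sum_kg_k^2|a_k|\leq\tfrac12\big(\|[A,X_i]\|^2+\|[A,X_j]\|^2\big).$$
On the other hand, $\sum_{k\leq\kappa}|a_k|\leq\kappa^{3/2}\|PF_{ij}\|$. Apply the Cauchy-Schwarz inequality and divide by $d^4$.
\end{proof}

\begin{prop}\label{pointwise}
For $\nu$-almost all $w$, and all 2-forms $\omega$ of comass at most $1$, one has $\ip\omega{\gamma(w)}^2\leq\frac{de}{d\nu}(w)$.
\end{prop}

\begin{proof}
Put $\sigma=\nu+e$, and write $B(w,r)$ for a closed ball. The Borel set
$$R=\{w:\ \limsup_{r\to0}r^{-2}\sigma(B(w,r))>0\}$$
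has $\sigma$-finite 2-dimensional Hausdorff measure, by the usual covering argument \cite[Ch.~6]{Ma}. So $S$ vanishes on $R$ by Lemma \ref{null}. Lemma \ref{kahler} and \eqref{CS}, applied to a countable dense set of forms $\omega$, give the required inequality almost everywhere on $R$. It remains to show that each measure $c^{ij}$ is carried by $R$.

Fix $w_0$ and $r$, and write $B_r=B(w_0,r)$. Put $q(w)=|w-w_0|^2$ and apply Lemma \ref{rank} to $A=(r^2-q(x))_+$. Work in an eigenbasis of $q(x)$. The entries of $D_iA$ are dominated by those of $D_i\,q(x)$, and they vanish unless the row or the column belongs to $P$. So $|D_iA|^2\leq2|P\,D_i\,q(x)|^2$.

We have $P\leq\theta(q(x))$ for any continuous $\theta\geq0$ equal to $1$ on $[0,r^2]$. Letting $\theta$ decrease to the indicator function of this interval and using Lemma \ref{chain}, we obtain
$$\limsup|D_iA|^2\leq8r^2e(B_r),\quad \limsup\tau(P)\leq\nu(B_r),\quad\limsup|Pf_{ij}|^2\leq e(B_r).$$
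Therefore
\begin{equation}\label{local}
\Big(\int(r^2-q)_+\,dc^{ij}\Big)^2\leq8r^2\sigma(B_r)^3 .
\end{equation}

For $\sigma$-almost all $w_0$, the point $w_0$ is a Lebesgue point of $dc^{ij}/d\sigma$, and $\liminf r^{-n}\sigma(B_r)>0$; see \cite[Ch.~2]{Ma}. The latter property implies that $\sigma(B_r)\leq2^{n+1}\sigma(B_{r/2})$ along a sequence $r\to0$. Suppose that $dc^{ij}/d\sigma\neq0$ at such a point. Along that sequence, the left hand side of \eqref{local} is at least a positive constant times $r^4\sigma(B_r)^2$. Hence $w_0\in R$.
\end{proof}

\subsection{Concentration on a sphere}

\begin{prop}\label{sphere}
The measure $\nu$ is supported on the sphere of radius $\frac12$ in a 3-dimensional subspace of $\R^n$.
\end{prop}

\begin{proof}
The equation $E=3V$ gives $e(B)=\int\ip{\iota_w\ph}{\gamma(w)}\,d\nu$. The 2-form $\iota_w\ph$ has comass at most $|w|$. By Proposition \ref{pointwise} and the Cauchy-Schwarz inequality, we get
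$$\tfrac14\leq e(B)\leq\int|w|^2d\nu\leq\tfrac14 .$$
Thus $|w|=\frac12$ on the support of $\nu$.

Consider the quadratic form $\Gamma(u)=\int(u\cdot w)^2d\nu=\lim|x(u)|^2$. It has trace $\frac14$, and $\Gamma(u)\leq|u|^2/12$ by \eqref{deficit}. Let $w\in\supp\nu$, and put $u=2w$ and $H=X(u)$. Then $h_1/d\to\frac12$, that is, $\sum_k(d-k)(1-g_k)=o(d^2)$. The upper bound in \eqref{deficit} now yields $\Gamma(u)=\frac1{12}$.

Hence $\supp\nu$ lies in the eigenspace of $\Gamma$ with eigenvalue $\frac1{12}$. Therefore $\Gamma$ vanishes on the orthogonal complement of that eigenspace. Taking the trace, we see that the eigenspace has dimension $3$.
\end{proof}

\section{Rigidity}\label{rigid_sec}

\subsection{Quadratic estimates}
We keep our extremal sequence. For each $d$, choose orthonormal coordinates on $\R^n$ such that the matrix $\ip{x_i}{x_j}$ is diagonal with decreasing entries, and such that $\alpha:=\ph_{123}\geq0$. Put
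$$\delta^2=\sum_{j>3}|x_j|^2 .$$
By Proposition \ref{sphere}, $\delta\to0$, and in the new coordinates $\nu$ lives on the sphere of radius $\frac12$ in $\R^3$. Our goal is the following result.

\begin{prop}\label{zero}
One has $\delta=0$ for all large $d$.
\end{prop}

Assume, on the contrary, that $\delta>0$ along a subsequence. Put
$$G_1=f_{23}-x_1,\quad G_2=f_{31}-x_2,\quad G_3=f_{12}-x_3,\qquad \eps^2=\sum_{i<j,\ j>3}|f_{ij}|^2 .$$
Write $V/d^3=\alpha v_0+v_1+v_2+v_3$. Here $v_0=\tau(x_1f_{23})$, and $v_s$, for $s\geq1$, collects the terms with exactly $s$ indices greater than $3$. Pairing the first equation in \eqref{EL2} with $x_j$, and summing over $j>3$, gives
\begin{equation}\label{transverse}
\sum_{j>3}\sum_i|f_{ij}|^2=2v_1+4v_2+6v_3 .
\end{equation}

\begin{lem}\label{quad}
One has $|G_i|=O(\delta)$ and $\eps=O(\delta)$. Further, $1-\alpha=O(\delta^2)$, $v_1=O(\delta^3)$, and $t_d/d^3-|x_i|^2=O(\delta^2)$ for $i\leq3$. Finally, $\ph_{ilj}=O(\delta)$ for $i,l\leq3<j$, and $\|x_j\|_\infty\to0$ for $j>3$.
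\end{lem}

\begin{proof}
Put $G^2=\sum|G_i|^2$ and $v'=v_1+v_2+v_3$. The comass condition gives $\ph_{ilj}^2\leq1-\alpha^2$ for $i,l\leq3<j$. Since $x_j$ is orthogonal to $x_1,x_2,x_3$, it follows that
$$|v_1|\leq C\sqrt{1-\alpha^2}\,\delta\,G .$$
The skew-symmetry of $\tau(x_if_{jl})$ gives $|v_2|+|v_3|\leq C\delta\eps$.

Expanding $G^2$ and using $E=3V$, we obtain the following analogue of \eqref{three}:
$$G^2+\eps^2+6(1-\alpha)v_0+\sum_{i\leq3}\Big(\frac{t_d}{d^3}-|x_i|^2\Big)+\frac{E-3t_d}{d^3}=6v'\leq C\delta(G+\eps).$$
We have $v'\to0$ and $3\alpha v_0=E/d^3-3v'$, so $v_0\geq\frac1{13}$ for large $d$. Thus all terms on the left are nonnegative. We deduce that $G+\eps=O(\delta)$, and then that every term is $O(\delta^2)$. This gives all the claims except the last.

The gaps of $x_j$ are at most $1/d$. So, if $\|x_j\|_\infty=s$, then at least $sd/2$ eigenvalues have modulus at least $s/2$. Hence $s^3/8\leq|x_j|^2$, which tends to $0$ for $j>3$.
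\end{proof}

\subsection{A compactness theorem}
In the rest of \S\ref{rigid_sec}, polynomials involve only $x_1,x_2,x_3$.

\begin{defn}
A sequence of matrices $Z$ is \emph{admissible} if
$$|Z|+|D_1Z|+|D_2Z|+|D_3Z|=O(1)\quad\text{and}\quad\delta\|Z\|_\infty\to0 .$$
It is \emph{null} if $\tau(p(x)Z)\to0$ for all polynomials $p$.
\end{defn}

Both classes are stable under left multiplication by $x_1,x_2,x_3$. For admissibility, this follows from the Leibniz rule and the bound $|G_iZ|\leq C\delta\|Z\|_\infty$. The next result replaces the Rellich theorem.

\begin{prop}\label{rellich}
If $Z$ is admissible and null, then $|Z|\to0$.
\end{prop}

\begin{proof}
Let $Q_i$ be the spectral projection of $x_i$ for $[-\frac13,\frac13]$. Every point of $B$ has one of its first three coordinates of modulus less than $0.3$. Bounding $Q_i$ from below by a continuous function of $x_i$, we get $Q_1+Q_2+Q_3\geq1-o(1)$. By cyclic symmetry, it suffices to prove that $|ZQ_3|\to0$.

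We work in an eigenbasis of $H=X_3$. By \eqref{deficit} and Lemma \ref{quad},
$$\sum_kk(d-k)(1-g_k)=O(\delta^2d^3).$$
Hence $h_a=d/2-a+o(d)$, uniformly in $a$. For large $d$, the indices belonging to $Q_3$ therefore lie in $K=[d/7,6d/7]$.

Put $I=[d/8,7d/8]$. Call $k\in I$ \emph{regular} if $g_{k-1},g_k,g_{k+1}\geq\frac34$. All but $O(\delta^2d)$ indices in $I$ are regular. Exceptional sets of this size are harmless: they carry at most $O(\delta^2\|Z\|_\infty^2)=o(1)$ of $|Z|^2$, whether they index rows or columns.

\step1 \emph{The matrix $x^+=x_1+\bi x_2$ is almost a weighted shift.}

Put $x^-=(x^+)^*$. We have $[H,x^+]-x^+=G_1+\bi G_2$, so
\begin{equation}\label{shift}
\sum_{a,b}(h_a-h_b-1)^2|x^+_{ab}|^2=O(\delta^2d).
\end{equation}
Let $U$ be the matrix with entries $U_{k,k+1}=x^+_{k,k+1}$ and zeros elsewhere. If $k$ is regular, then $|h_a-h_b-1|\geq\frac12$ for all $(a,b)\neq(k,k+1)$ in row $k$ or in column $k+1$. Also $\|U\|_\infty\leq\|x^+\|_\infty\leq1$. So the rows of $x^+-U$ with index in $I$ have total squared length $O(\delta^2d)$. The same holds for the rows of $x^--U^*$ with index in $I+1$.

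Let $\Pi$ be the projection onto the indices in $K$. By telescoping, for any fixed word $W$ in two letters,
\begin{equation}\label{word}
\big|\Pi\,\big(W(x^+,x^-)-W(U,U^*)\big)\big|=O(\delta).
\end{equation}

Let $N_{ab}$ be the number of regular $k$ with $\min(a,b)\leq k<\max(a,b)$. We claim that $N_{ab}\leq4|h_a-h_b-1|$ whenever $b\neq a+1$. Indeed, $N_{ab}\leq\frac43|h_a-h_b|$. If $a>b$ then $h_a-h_b\leq0$. If $b\geq a+2$ and $N_{ab}\geq1$ then $h_a-h_b\geq\frac32$. The claim follows, and \eqref{shift} gives
\begin{equation}\label{N}
\sum_{b\neq a+1}N_{ab}^2\,|x^+_{ab}|^2=O(\delta^2d).
\end{equation}

Next, $[x^+,x^-]=2f_{12}/d$. So, uniformly for $k\in I$,
$$\sum_{a\leq k<b}|x^+_{ab}|^2\geq\Tr\big(P_k[x^+,x^-]\big)=2\tau(P_kx_3)+O(\delta)\geq\tfrac7{64}-o(1).$$
By \eqref{N}, the terms with $b\neq a+1$ on the left, summed over all regular $k$, add up to $O(\delta^2d)$. We conclude that
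\begin{equation}\label{weights}
|x^+_{k,k+1}|\geq\tfrac14\quad\text{for all but $O(\delta^2d)$ indices }k\in I.
\end{equation}

\step2 \emph{For any admissible null $Z$, the entries $\zeta_k=(x^+Z)_{kk}$ satisfy $\frac1d\sum_{k\in I}|\zeta_k|^2\to0$.}

Fix $M$ and cut $I$ into $M$ intervals of equal length. Let $m_k$ be the mean of $\zeta$ over the regular indices in the interval containing $k$. The projection onto such an interval can be approximated, in the norm $|\cdot|$, by polynomials in $x_3$. Since $x^+Z$ is null, $m_k\to0$ uniformly in $k$.

Let $\lambda_k$ be the complex conjugate of $\zeta_k-m_k$ if $k$ is regular, and $0$ otherwise. Let $\lambda$ and $\Phi$ be the diagonal matrices with entries $\lambda_a$ and $\sum_{k<a}\lambda_k$, respectively. We have $|\lambda_k|\leq2\|Z\|_\infty$ and $\sum|\lambda_k|^2\leq Cd$. Moreover, the $\lambda_k$ sum to zero over each interval. Hence $\|\Phi\|_\infty\leq Cd/\sqrt M$, with $C$ independent of $M$.

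The commutator $[x^+,\Phi]$ agrees with $\lambda U$ on the superdiagonal. Its other entries are bounded by $2\|Z\|_\infty N_{ab}|x^+_{ab}|$. By \eqref{N} and Step 1, it follows that
$$\big|[x^+,\Phi]-\lambda x^+\big|=O(\delta\|Z\|_\infty)=o(1).$$
Since $|[Z,x^+]|=O(1/d)$, we obtain
$$\frac1d\sum_{k\text{ regular}}|\zeta_k-m_k|^2=\tau(\lambda x^+Z)=\tau\big(\Phi[Z,x^+]\big)+o(1)\leq\frac C{\sqrt M}+o(1).$$
The remaining indices are harmless, and $M$ is arbitrary. This proves the claim.

\step3 \emph{For each fixed integer $m$, one has $\frac1d\sum_{k\in K}|Z_{k+m,k}|^2\to0$.}

Apply Step 2 to $(x^+)^{m-1}Z$ if $m\geq1$, and to $(x^-)^{1-m}Z$ if $m\leq0$. By \eqref{word}, we may replace $x^+,x^-$ by $U,U^*$, at the cost of an error $O(\delta\|Z\|_\infty)$. The $k$-th diagonal entry of $U^mZ$, resp.\ of $U(U^*)^{1-m}Z$, is $Z_{k+m,k}$ times a product of a fixed number of weights of $U$ or their conjugates. By \eqref{weights}, this product is bounded away from zero for all but $O(\delta^2d)$ indices $k\in K$. The claim follows.

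\step4 Fix $M$. For all but $O(M\delta^2d)$ indices $k\in K$, every gap within distance $M$ of $k$ is at least $\frac34$. For such $k$, we have $|h_a-h_k|\geq\frac34M$ whenever $|a-k|>M$. Therefore
$$\frac1d\sum_{k\in K}\ \sum_{|a-k|>M}|Z_{ak}|^2\leq\frac2{M^2}|D_3Z|^2+o(1).$$
Together with Step 3, this gives $\limsup|ZQ_3|^2\leq C/M^2$ for every $M$.
\end{proof}

\subsection{Proof of Proposition \ref{zero}}
Let $L_1=w_3\pa_2-w_2\pa_3$, and define $L_2,L_3$ cyclically. By Lemmas \ref{chain} and \ref{quad}, for any polynomial $p$,
\begin{equation}\label{L}
|D_i\,p(x)-(L_ip)(x)|\to0\quad(i\leq3),\qquad|D_j\,p(x)|\to0\quad(j>3).
\end{equation}
Taking traces, we see that $\nu$ is the rotation invariant probability measure on the sphere of radius $\frac12$. Along a subsequence, any sequence $Z$ bounded in $|\cdot|$ has a \emph{weak limit} $Z^\infty\in L^2(\nu)$, defined by $\ip{p(x)}Z\to\ip p{Z^\infty}$. Its norm is at most $\liminf|Z|$.

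\step1 \emph{Rescaling.}

For $j>3$, put $y_j=x_j/\delta$. We have $\sum|y_j|^2=1$. By Lemma \ref{quad}, the $y_j$ are admissible, and $|D_iy_j|$ is bounded for all $i=1,\dots,n$. Let $Y_j$ be the weak limit of $y_j$. It is a real function orthogonal to $1,w_1,w_2,w_3$. By \eqref{L}, the weak limit of $D_iy_j$ is $L_iY_j$ if $i\leq3$, and is $0$ if $i>3$.

Let $p_\ell$ be a polynomial representing the sum of the spherical harmonic components of $Y_j$ of degree at most $\ell$. Then $p_\ell\to Y_j$ in $L^2(\nu)$, and the $L_ip_\ell$ are bounded in $L^2(\nu)$ uniformly in $\ell$. Let $\ell=\ell(d)$ tend to infinity sufficiently slowly. Then $y_j-p_\ell(x)$ is admissible and null, and $|p_\ell(x)|\to\|Y_j\|_{L^2}$.

By Proposition \ref{rellich}, we get $|y_j|\to\|Y_j\|_{L^2}$. In particular, $\sum\|Y_j\|_{L^2}^2=1$. It also follows that $|y_j-p(x)|\to\|Y_j-p\|_{L^2}$ for each polynomial $p$. Hence $\ip{y_j}Z\to\ip{Y_j}{Z^\infty}$ for any bounded sequence $Z$ with weak limit $Z^\infty$.

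\step2 \emph{Passing to the limit.}

Divide \eqref{transverse} by $\delta^2$. We know that $v_1/\delta^2\to0$. The quantity $v_3/\delta^2$ is a combination of the numbers $\ip{y_l}{D_iy_j}$ with $i,j,l>3$, so it tends to $0$ by Step 1. Finally,
$$v_2/\delta^2=\tfrac12\sum_{i\leq3}\sum_{j,l>3}\ph_{ijl}\ip{y_l}{D_iy_j}.$$
We obtain
\begin{equation}\label{jacobi}
\sum_{i\leq3}\sum_{j>3}\|L_iY_j\|_{L^2}^2\ \leq\ 2\sum_{i\leq3}\sum_{j,l>3}\ph_{ijl}\ip{Y_l}{L_iY_j}.
\end{equation}

\step3 \emph{The classical inequality.}

By Lemma \ref{quad}, the limit form has $\ph_{123}=1$, and $\ph_{ilj}=0$ for $i,l\leq3<j$. Let $\xi_1,\xi_2,\xi_3$ be vectors orthogonal to $\R^3$. The comass condition says that
$$\ph(e_1+s\xi_1,e_2+s\xi_2,e_3+s\xi_3)\leq\prod_i|e_i+s\xi_i| .$$
Comparing terms of order $s^2$, we get
\begin{equation}\label{comass2}
\ph(e_1,\xi_2,\xi_3)+\ph(e_2,\xi_3,\xi_1)+\ph(e_3,\xi_1,\xi_2)\leq\tfrac12\sum_i|\xi_i|^2 .
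\end{equation}

Both sides of \eqref{jacobi} split according to the degree of spherical harmonics. Let $Y^{(\ell)}$ be the degree $\ell$ component of $Y=(Y_j)_{j>3}$. It contributes $\ell(\ell+1)\|Y^{(\ell)}\|^2$ to the left hand side.

To estimate the right hand side, view $Y^{(\ell)}$ as a homogeneous harmonic polynomial. We use the Fischer inner product, for which $\pa_i$ is adjoint to multiplication by $w_i$. On harmonic polynomials of degree $\ell$ it is a positive multiple of the $L^2$ inner product. Dropping the superscript, we have
$$\sum_{j,l}\ph_{1jl}\ip{Y_l}{L_1Y_j}=2\sum_{j,l}\ph_{1jl}\ip{\pa_2Y_j}{\pa_3Y_l},$$
and cyclically. Expand the $\pa_iY$ in an orthonormal basis of polynomials and apply \eqref{comass2} to each triple of coefficients. The contribution to the right hand side of \eqref{jacobi} is thus at most $2\sum_i\|\pa_iY^{(\ell)}\|^2=2\ell\,\|Y^{(\ell)}\|^2$.

Therefore $\sum_\ell\ell(\ell-1)\|Y^{(\ell)}\|^2\leq0$. The components with $\ell=0,1$ vanish by Step 1, so $Y=0$. This contradicts the equation $\sum\|Y_j\|_{L^2}^2=1$.\qed

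\subsection{Proof of Theorem \ref{main}}
Take any extremal sequence. By Proposition \ref{zero}, it has a term with $X_j=0$ for all $j>3$. For this term $E>0$, so $\alpha>0$. The triple $(X_1,X_2,X_3)/\alpha$ is a centred critical point for the volume form on $\R^3$. By \eqref{three},
$$3t_d\leq E\leq3\alpha^4t_d .$$
Hence $\alpha=1$ and equality holds in \eqref{three}. Thus $X$ is a fuzzy sphere.

It follows that, for all large $d$ and all $\ph$, a centred critical point with $E\geq3t_d$ is a fuzzy sphere. Remark \ref{reduce} completes the proof.\qed

\section{Simple Lie algebras}\label{lie_sec}

\subsection{The Cartan form}
Let $\ph(u,v,w)=\ip{[u,v]}w$ be the Cartan 3-form of $\fa$, so that $\ph_{ijl}=c_{ijl}$. The substitution $x_j=-\bi X_j$ turns the trace of \eqref{Psi} into the function $\psi$ of \eqref{defs}. Representations of $\fa$ become the tuples with $F_{ij}=\sum_lc_{ijl}X_l$.

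A unit vector $u$ lies in some Cartan subalgebra, and the nonzero eigenvalues of $\ad u$ are among the numbers $\bi\beta(u)$, where $\beta$ runs over the roots. So $\|\ad u\|_\infty\leq1$, with equality only if $u$ is a long root. In that case, $\ad u$ attains its norm only on the corresponding real root plane. We conclude that $\ph$ has comass $1$, and that the 3-planes on which it takes the value $1$ are exactly the long root subalgebras $\su(2)\subset\fa$.

\subsection{Proof of Theorem \ref{lie}}
Parts (i), (ii) and (iv) now follow from Proposition \ref{exist}, Theorem \ref{low} and Theorem \ref{main}, respectively.

To prove (iii), let $X$ be an irreducible representation of $\fa$ of dimension $d\geq2$. Define $h$ by $\sum_{l,m}c_{ilm}c_{jlm}=h\,\delta_{ij}$. Then $X$ satisfies \eqref{EL}, and $E=\frac h2\sum\|X_j\|^2$.

Let $u=2\rho$ be the sum of the positive roots, viewed as an element of a Cartan subalgebra. The Freudenthal-de Vries formula \cite{FdV} says that $|\rho|^2=\dim\fa/24$ with respect to the Killing form. In our normalization it reads $|u|^2=hn/6$. The quadratic form $\|X(\cdot)\|^2$ is invariant, so
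$$\|X(u)\|^2=\frac{|u|^2}n\sum_j\|X_j\|^2=\frac E3 .$$

For a simple root $\beta$, one has $0<\beta(u)=|\beta|^2\leq1$. Every weight other than the highest is obtained from another weight by subtracting a simple root. So all gaps of $X(u)$ are at most $1$. By \eqref{deficit}, we get $E\leq3t_d$, that is, $\psi(X)\geq-t_d/2$.

Thus a fuzzy sphere in a long root $\su(2)$ has potential no greater than that of $X$. If $X$ were a minimum, the fuzzy sphere would be a minimum too. But the traceless part of the fuzzy sphere is a linear map of rank $3$ on $\fa$. It is therefore not a representation of the simple Lie algebra $\fa$ unless $\dim\fa=3$. This proves (iii).\qed

\begin{rem}
For the standard representation of $\su(d)$, all gaps of $X(2\rho)$ are equal to $1$. Hence $\psi=-t_d/2$, although this tuple is not a fuzzy sphere when $d\geq3$. It follows that $d_0(n)$ must tend to infinity with $n$.\hfill$\lozenge$
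\end{rem}

\begin{thebibliography}{ABNN}
\small

\bibitem[ARS]{ARS} A. Alekseev, A. Recknagel, V. Schomerus, \emph{Brane dynamics in background fluxes and non-commutative geometry.} JHEP \textbf{05} (2000), 010.

\bibitem[Al]{Al} F. Almgren, \emph{Optimal isoperimetric inequalities.} Indiana Univ. Math. J. \textbf{35} (1986), 451--547.

\bibitem[AHK]{AHK} J. Arnlind, J. Hoppe, M. Kontsevich, \emph{Quantum minimal surfaces.} \texttt{arXiv:1903.10792}.

\bibitem[AW]{AW} P. Austing, J. Wheater, \emph{Adding a Myers term to the IIB matrix model.} \texttt{arXiv:hep-th/0310170}.

\bibitem[ABNN]{ABNN} T. Azuma, S. Bal, K. Nagao, J. Nishimura, \emph{Dynamical aspects of the fuzzy $CP^2$ in the large $N$ reduced model with a cubic term.} \texttt{arXiv:hep-th/0405277}.

\bibitem[Fe]{Fe} H. Federer, \emph{Geometric measure theory.} Springer, 1969.

\bibitem[FdV]{FdV} H. Freudenthal, H. de Vries, \emph{Linear Lie groups.} Academic Press, 1969.

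\bibitem[Gi]{Gi} V. Ginzburg, \emph{Calabi-Yau algebras.} \texttt{arXiv:math/0612139}.

\bibitem[Ki]{Ki} Y. Kimura, \emph{Myers effect and tachyon condensation.} \texttt{arXiv:hep-th/0309082}.

\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces.} Cambridge University Press, 1995.

\bibitem[My]{My} R. Myers, \emph{Dielectric-branes.} JHEP \textbf{12} (1999), 022.

\bibitem[Ph]{Ph} T. V. Phan, \emph{Every irreducible polarized IKKT vacuum is a fuzzy sphere.} \texttt{arXiv:2612.41214}.

\end{thebibliography}

\end{document}
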